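\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,parskip,enumitem}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Oct}{Oct}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Maximal Subgroups of Type $F_4$ in $E_8$\\ over an Arbitrary Field of Characteristic $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Craven, Stewart and Thomas, the group $E_8$ over an algebraically closed field of characteristic $3$ has a single class of maximal subgroups of type $F_4$. We settle existence and conjugacy for these subgroups in every group of type $E_8$ over every field $k$ of characteristic $3$. They exist exactly when the group comes from Tits's construction and its Rost invariant is killed by $3$. Two of them are conjugate over $k$ exactly when they have the same octonion algebra. In the split group the classes are in bijection with the octonion algebras over $k$.
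\end{abstract}

\section{Introduction}

Over an algebraically closed field, the positive-dimensional maximal subgroups of the exceptional groups were found by Seitz \cite{seitz} and Liebeck--Seitz \cite{LS}, apart from one class. Craven, Stewart and Thomas \cite[Theorem 1.1]{CST} showed that in characteristic $3$ the group $E_8$ has a maximal subgroup of type $F_4$, that it is unique up to conjugacy, and that it splits the adjoint module into simple summands of dimensions $52$ and $196$.

We remove the hypothesis that the field is algebraically closed. Over a general field $k$ there are many groups of type $E_8$, and both existence and uniqueness can fail. Call a smooth $k$-subgroup \emph{absolutely maximal} if it is maximal over $\bar k$. A $k$-group $\mb X$ of type $F_4$ is the automorphism group of an Albert algebra $A$. Attached to $A$ are a $3$-fold Pfister form $f_3(A)$, a $5$-fold Pfister form $f_5(A)$, and a $3$-torsion cohomology class $g_3(A)$. The form $f_3(A)$ is the norm of an octonion algebra, which we denote by $\Oct(A)$ or $\Oct(\mb X)$. We write $r(\mb G)\in H^3(k,\mathbb Q/\mathbb Z(2))$ for the Rost invariant of a group $\mb G$ of type $E_8$.

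\begin{thm}\label{thm:main}
Let $k$ be any field of characteristic $3$, let $\mb G$ be any simple algebraic $k$-group of type $E_8$, and let $O$ be an octonion $k$-algebra. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\mb G$ has an absolutely maximal subgroup $\mb X$ of type $F_4$ with $\Oct(\mb X)\cong O$.
\item $3r(\mb G)=0$, and $\mb G$ has an absolutely maximal subgroup of type $G_2F_4$ whose $G_2$ factor is $\Aut(O)$.
\end{enumerate}
When they hold, the subgroup $\mb X$ in (i) is unique up to conjugacy under $\mb G(k)$, and $\Lie(\mb G)$ is the direct sum of $\Lie(\mb X)$ and an absolutely simple $\mb X$-module of dimension $196$.
\end{thm}

The second condition in (ii) says that $\mb G$ is the group $\mb T(O,J)$ obtained from $O$ and some Albert algebra $J$ by Tits's construction \cite{tits}, in the form recalled in Section \ref{s:albert}. When the Rost invariant vanishes we can list the octonion algebras that occur.

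\begin{thm}\label{thm:list}
Suppose that $\Aut(A)$ is an absolutely maximal subgroup of type $F_4$ in $\mb G$. Then $f_5(A)$ depends only on $\mb G$, and it is anisotropic if and only if $\mb G$ is. If $r(\mb G)=0$, then the $\mb G(k)$-classes of absolutely maximal subgroups of type $F_4$ are in bijection with the isomorphism classes of octonion algebras whose norm divides $f_5(A)$.

In particular, in the split group they are in bijection with the isomorphism classes of all octonion $k$-algebras.
\end{thm}

So the uniqueness statement of \cite{CST} holds for the split group over $k$ if and only if there is no octonion division algebra over $k$.

It is formal that the classes in $\mb G$ make up a fibre of a map $H^1(k,F_4)\to H^1(k,E_8)$. The work lies in finding the image and the fibres of this map. The embedding of $F_4$ has no counterpart in characteristic $0$ and, being maximal, does not factor through $G_2F_4$. Nevertheless, Theorem \ref{thm:main} matches the forms of the two subgroups.

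Maximal connected subgroups of maximal rank over arbitrary fields are studied by Sercombe \cite{sercombe}. The groups $\mb T(\Oct(J),J)$ were studied in characteristic $0$ by Garibaldi and Semenov \cite{GS}, who computed their degree $5$ invariant in the sense of \cite{semenov}; we use this in Lemma \ref{l:f5}. From \cite{CST} we use the main theorem, the root elements in Proposition 3.1, and the description of the subgroup $A_2A_2$ in Proposition 4.3(iv) and its proof.

\medskip

Section \ref{s:albert} translates the problem into the language of Albert algebras and proves the descent result needed for uniqueness. In Section \ref{s:construction} we write the group of type $E_8$ containing a given $F_4$ as a Tits construction in two different ways. Comparing the two gives Theorem \ref{thm:main} in Section \ref{s:proof}. The last section contains the proof of Theorem \ref{thm:list} and some examples.

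Along the way we obtain the following description of the overgroup, which includes a canonical `opposite' for every Albert algebra in characteristic $3$.

\begin{prop}\label{p:dagger}
There is an involution $A\mapsto A^\dagger$ on the isomorphism classes of Albert $k$-algebras, compatible with field extensions, which preserves $f_3$ and $f_5$ and changes the sign of $g_3$. It is such that $\mb T(\Oct(A),A^\dagger)$ is the unique group of type $E_8$ having $\Aut(A)$ as an absolutely maximal subgroup.
\end{prop}

\section{From maximal subgroups to Albert algebras}\label{s:albert}

From now on $k$ has characteristic $3$, with separable closure $k_s$, and $H^1$ denotes flat cohomology. Centres are group schemes, while centralizers and normalizers are reduced unless we say otherwise. We put $\pf{a_1,\dots,a_n}=\bigotimes\qf{1,-a_i}$ and write $n_C$ for the norm of a composition algebra $C$. We often use Springer's theorem that isotropy and isometry of quadratic forms can be tested over an extension of odd degree.

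Let $\mb G_0$ be the split group of type $E_8$ over $\mathbb F_3$. The root elements in \cite[Proposition 3.1]{CST} generate a split, absolutely maximal $\mathbb F_3$-subgroup $\mb X_0$ of type $F_4$. The group $\mb G_0$ also contains the absolutely maximal subgroup $\mb C_0\times \mb F_0$ of type $G_2F_4$. This embedding is defined over $\mathbb Z$. The factor $\mb C_0$ is the usual $G_2$ in a subsystem subgroup $D_4$, and $\mb F_0$ is its centralizer.

An Albert $k$-algebra $A$ defines an $\mb X_0$-torsor, and we let $\mb G(A)$ be the twist of $\mb G_0$ by it. Similarly, an octonion algebra $O$ and an Albert algebra $J$ define a $(\mb C_0\times\mb F_0)$-torsor and a twist $\mb T(O,J)$. We abbreviate $\mb T(\Oct(J),J)$ to $\mb T(J)$.

\begin{lem}\label{l:twist}
A $k$-group $\mb G$ of type $E_8$ has an absolutely maximal subgroup isomorphic to $\Aut(A)$, respectively to $\Aut(O)\times\Aut(J)$, if and only if $\mb G\cong\mb G(A)$, respectively $\mb G\cong\mb T(O,J)$. Two such subgroups are conjugate under $\mb G(k)$ if and only if they are isomorphic over $k$.
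\end{lem}

\begin{proof}
Let $\mb S_0$ be $\mb X_0$ or $\mb C_0\times\mb F_0$. Its composition factors on $\Lie(\mb G_0)$ have dimensions $52,196$ or $7,7,7,52,175$. None is trivial, so the scheme-theoretic normalizer of $\mb S_0$ has Lie algebra $\Lie(\mb S_0)$. It is therefore smooth, and equals $\mb S_0$ by maximality. Since $\Aut(\mb G_0)=\mb G_0$, the automorphism group scheme of the pair $(\mb G_0,\mb S_0)$ is $\mb S_0=\Aut(\mb S_0)$.

Over $\bar k$ there is one class of maximal subgroups of each of the two types \cite{CST,LS}. Hence the pairs $(\mb G,\mb S)$ in question are the twists of $(\mb G_0,\mb S_0)$, and each is determined up to isomorphism by $\mb S$. Finally, every $k$-automorphism of $\mb G$ is given by an element of $\mb G(k)$.
\end{proof}

The Rost invariant $r(A)$ has $2$-primary part the class of $f_3(A)$, and $3$-primary part $g_3(A)$. The coroot of a long root of $\mb X_0$ is a sum of two orthogonal coroots of $\mb G_0$ \cite[Proposition 3.1]{CST}, so $\mb X_0$ has Rost multiplier $2$. The groups $\mb C_0$ and $\mb F_0$ have multiplier $1$. Thus (see \cite{GMS})
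\begin{equation}\label{e:rost}
r(\mb G(A))=-g_3(A),\qquad r(\mb T(J))=g_3(J),\qquad 3r(\mb T(O,J))=0\iff O\cong\Oct(J).
\end{equation}

Say that two Albert algebras are \emph{$3$-equivalent} if they become isomorphic over a finite extension of degree prime to $3$. This is an equivalence relation, preserved by field extension. Isotopic algebras are $3$-equivalent, since the square roots in $k[p]$ of an invertible element $p$ form an \'etale scheme of $2$-power degree. The rest of this section proves the following.

\begin{prop}\label{p:descent}
If $A$ and $A'$ are $3$-equivalent and have the same invariants $f_3$ and $f_5$, then $A\cong A'$.
\end{prop}

This is a case of Serre's question on torsors with a zero-cycle of degree one \cite{serre}. Black \cite{black} treats the split group of type $F_4$, but we need all its forms. We use the facts below; general references are \cite{GPR,KMRT}. By a \emph{$9$-subalgebra} we mean a subalgebra that becomes $M_3(\bar k)^+$ over $\bar k$.

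\begin{enumerate}[label=(A\arabic*)]
\item If its cubic norm $N$ is isotropic, then $A$ is \emph{reduced}, that is, of the form $H_3(O,\Gamma)$. Otherwise it is a division algebra, and this happens if and only if $g_3(A)\neq0$ \cite{PR97,gille}. So a division algebra remains one over extensions of degree prime to $3$. It has a cyclic cubic subfield \cite{pet99}, and becomes reduced over each of its cubic subfields.

\item The trace form of $A$ and the pair $(f_3,f_5)$ determine each other, and $f_3$ is an isotopy invariant. For $H_3(O,\qf{1,-c,-d})$ we have $f_3=n_O$ and $f_5=n_O\otimes\pf{c,d}$. Reduced algebras are classified up to isotopy by $f_3$, and up to isomorphism by $(f_3,f_5)$ \cite[Theorems 41.8 and 41.21]{GPR}.

\item A $9$-subalgebra $H$ is the algebra $H(B,\tau)$ of symmetric elements in an algebra of degree $3$ with unitary involution. Its pointwise stabilizer $\Aut(A/H)$ is a simply connected long root subgroup of type $A_2$. Isotopic algebras $H(B,\tau)$ with isometric trace forms are isomorphic (\cite[(19.6)]{KMRT}, \cite[Theorem 2.4]{pet04}). Every isomorphism between two $9$-subalgebras of $A$ extends to an automorphism of $A$ (\cite{PST}, and \cite{pet04} in all characteristics).
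\end{enumerate}

Let $L\subset A$ be a cubic \'etale subalgebra and let $V=L^\perp$. Then $V$ is a free $L$-module of rank $8$ under $\ell v=-\ell\times v$. The adjoint of $v\in V$ is $v^\#=-q(v)+\beta(v)$, where $\beta(v)\in V$ and $q\colon V\to L$ is a non-degenerate quadratic form over $L$, the \emph{Springer form}. We have
\[ N(\ell+v)=N_L(\ell)-\Tr_L(\ell q(v))+N(v),\qquad \Tr((\ell+v)^2)=\Tr_L(\ell^2)+2\Tr_L(q(v)).\]
For $u\in L$ of norm $1$, let $A_u$ be the isotope of $A$ with identity element $u$, in which $L$ is embedded by $\ell\mapsto u\ell$. It has the same module $V$ and the same cubic form on $V$, and its Springer form is $uq$.

\begin{enumerate}[label=(A\arabic*),start=4]
\item A separable cubic field over which a division algebra $A$ becomes reduced embeds in an isotope of $A$ \cite[Theorem 2]{PR84}. If a cubic \'etale algebra $L$ is embedded in isotopic Albert algebras $A$ and $A'$, then for some $u\in L$ of norm $1$ there is an isomorphism $A'\to A_u$ that is the identity on $L$. This is the Skolem--Noether theorem of Garibaldi and Petersson \cite{GP}.
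\end{enumerate}

For $v\in V$, let $H_v$ be the subalgebra generated by $L$ and $v$, and put
\[\Delta(v)=N(v)^2-4N_L(q(v)).\]
The next lemma is a standard calculation in the theory of twisted compositions.

\begin{lem}\label{l:Hv}
If $\Delta(v)\ne0$, then $H_v$ is a $9$-subalgebra, determined by $q(v)$ and $N(v)$ up to an isomorphism fixing $L$. If also $q(v)$ is invertible, then $q$ restricts to $\qf{q(v)}\otimes\pf{\Delta(v)}$ on $H_v\cap V$. In a division algebra, $\Delta(v)\neq0$ for all $v\ne0$.
\end{lem}

\begin{proof}
Over $\bar k$ we may take $L$ to be the diagonal of $H_3(O)$. For $v=(x_1,x_2,x_3)$ we then have $q(v)_i=n_O(x_i)$ and $\beta(v)_i=\overline{x_{i+1}x_{i+2}}$, and $N(v)$ is the trace of $x_1x_2x_3$. With $w=\beta(v)$ and $a,b\in L$ this gives
\begin{align*}
q(av+bw)&=q(v)a^2+N(v)ab+q(v)^\#b^2,\\
\beta(av+bw)&=\bigl(N(v)b^\#+(aq(v))\times b\bigr)v+\bigl(a^\#-q(v)b^\#\bigr)w.
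\end{align*}
The binary form has discriminant $\Delta(v)$. If this is non-zero, then $H_v=L\oplus Lv\oplus Lw$ has a non-degenerate trace form and, over $\bar k$, three off-diagonal Peirce spaces of dimension $2$. The first two assertions follow. If $N(v)\neq0$ and $\Delta(v)=0$, then $\ell=N(v)/2q(v)$ satisfies $N(\ell+v)=0$. This proves the third.
\end{proof}

\begin{lem}\label{l:reduce}
Let $H\subset A$ be a $9$-subalgebra and let $\mb Y=\Aut(A/H)$. There is $\nu\in H^1(k,Z(\mb Y))$ such that the twist ${}_\nu A$ is reduced. This twist contains $H$, and over an extension of odd degree it is isomorphic to $A$ by a map fixing $H$.
\end{lem}

\begin{proof}
By the theorem of Tits and McCrimmon (see \cite{GPR}), $A$ is a second Tits construction $J(B,\tau,p,\mu)=H\oplus B$. Here $N_B(p)=\mu\bar\mu$, and the norm is
\[N(h,b)=N_B(h)+\mu N_B(b)+\overline{\mu N_B(b)}-\Tr_B(hbp\tau(b)).\]
Let $K$ be the centre of $B$. The group scheme $Z(\mb Y)$ consists of the maps $(h,b)\mapsto(h,wb)$ with $w$ central, $w\bar w=1$ and $w^3=1$. Let $\nu$ be the torsor of cube roots of $\mu/\bar\mu$ in the norm one torus of $K$. Then ${}_\nu A=J(B,\tau,p,\mu^2/\bar\mu)$. This is reduced because $\mu^2/\bar\mu=N_B(\mu p^{-1})$ \cite[Theorem 46.10]{GPR}. Lastly, $\nu$ is a scheme of degree $3$, so it has a point of odd degree.
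\end{proof}

The group $S_3$ acts on $H_3(O)$ by permutation matrices. Twisting by the $S_3$-torsor of $L$ gives an Albert algebra $A(O,L)$ that contains $L$. It is reduced with octonion algebra $O$, since permutation matrices are orthogonal. The group $\Aut(O)$ acts on it, fixing $L$ pointwise. A transposition acts by conjugation on the off-diagonal entry that it stabilizes. Hence the Springer form of $A(O,L)$ is
\[q_0=\qf1\perp\qf\delta\otimes n',\]
where $n_O=\qf1\perp n'$ and $\delta$ is the discriminant of $L$.

If $L\subset H$ in Lemma \ref{l:reduce}, then ${}_\nu A$ has the same trace form as $A$. So (A2) and (A4) give an isomorphism, fixing $L$,
\begin{equation}\label{e:model}
{}_\nu A\cong A(\Oct(A),L)_\rho\quad\text{for some $\rho\in L$ of norm $1$.}
\end{equation}

\begin{lem}\label{l:springer}
Let $L$ be a separable cubic subfield of a division algebra $A$, and define $q_0$ using $O=\Oct(A)$. Then $q$ is also the Springer form of $L$ in a reduced Albert algebra, and $q\cong\rho q_0$ for some $\rho$ of norm $1$. Moreover, $q\cong\lambda q_0$ for every non-zero value $\lambda$ of $q$ whose norm is a square.
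\end{lem}

\begin{proof}
Apply Lemma \ref{l:reduce} to any $H_v$ with $v\neq 0$. By Springer's theorem ${}_\nu A$ has Springer form $q$, and \eqref{e:model} gives $q\cong\rho q_0$.

An element $a\in L^\times$ of square norm is, modulo squares, the product of its other two conjugates. It is therefore a similarity factor of $\pf\delta$ over $L$. As $q_0=\pf\delta+\qf\delta n_O$ in the Witt ring, the $16$-dimensional forms $\rho q_0\perp-\lambda q_0$ and $\qf{\delta\rho,-\delta\lambda}\otimes n_O$ are isometric. The first is isotropic and the second is similar to a Pfister form, so both are hyperbolic.
\end{proof}

The following is a variant of the classification theorem in \cite{PST}.

\begin{lem}\label{l:extend}
Let $A$ and $A'$ be $3$-equivalent, with isometric trace forms. Every isomorphism from a $9$-subalgebra $H$ of $A$ to one of $A'$ extends to an isomorphism $A\to A'$.
\end{lem}

\begin{proof}
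The extensions form a torsor under $\Aut(A/H)$. By (A3) it has a point over every field over which $A$ and $A'$ are isomorphic. One such field has degree prime to $3$, and by (A1) and (A2) another has degree dividing $9$. In characteristic not $2$, a torsor under a simply connected classical group that has a zero-cycle of degree one is trivial \cite{black}.
\end{proof}

The next proof lowers degrees in the manner of the proof of Springer's theorem.

\begin{lem}\label{l:match}
Let $A$ and $A'$ be $3$-equivalent division algebras with a common separable cubic subfield $L$. If their Springer forms $q$ and $q'$ are isometric, then $A\cong A'$.
\end{lem}

\begin{proof}
Note that the trace forms are isometric. Call a non-zero pair $(v,v')\in V\oplus V'$ a \emph{match} if $q(v)=q'(v')$ and $N(v)=N'(v')$. Over an extension $E$ of degree prime to $3$ both algebras remain division algebras. So, by Lemmas \ref{l:Hv} and \ref{l:extend}, a match over $E$ gives an isomorphism $\varphi\colon A_E\to A'_E$ fixing $L$.

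There is a match over some such $E$. Indeed, after one extension of degree prime to $3$ we have $A'=A_u$ by (A4). The equations $z^2=u$ and $N_L(z)=1$ define an \'etale scheme of degree $4$, so they have a solution after another such extension. Then $(zv,v)$ is a match for any $v\neq0$.

We show that there is a match over $k$, by induction on $m=[E:k]$ for all base fields at once. By passing through intermediate fields we may assume that $E=k[t]/(f)$ and $m>1$. Put $d=\lfloor m/2\rfloor$. Let $P$ be the $L$-space of pairs $(v,v')\in V[t]\oplus V'[t]$ of degree at most $d$ with $v'\equiv\varphi(v)\pmod f$. Then
\[\dim_LP\ge16(d+1)-8m>0.\]
For $(v,v')\in P$, both $q(v)-q'(v')\in L[t]$ and $N(v)-N'(v')\in k[t]$ are divisible by $f$.

Some non-zero element of $P$ has $\deg(q(v)-q'(v'))<m$. This is clear if $m$ is odd, or if $P$ has a non-zero element of degree less than $d$. Otherwise $\dim_L P\geq16$, and the coefficient of $t^d$ gives a bijection $P\to V\oplus V'$. We then choose this coefficient to be isotropic for $q\perp-q'$.

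For this element, $q(v)=q'(v')$. Any common factor in $k[t]$ of its coordinates has degree less than $m$ and so is prime to $f$. We may therefore divide out all such factors. Let $e\le d$ be the degree of the resulting pair. Its coefficient of $t^e$ is a match over $k$ unless $N(v)-N'(v')$ has degree exactly $3e$. In that case $N(v)-N'(v')=fh$, where $\deg h=3e-m$ is prime to $3$ and at most $m/2$. Reducing $(v,v')$ modulo an irreducible factor of $h$ of degree prime to $3$ gives a match over a smaller extension.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:descent}]
By (A1) and (A2) we may assume that both algebras are division algebras, so $k$ is infinite. A separable cubic subfield of $A$ reduces $A'$, and hence lies in an isotope $A''$ of $A'$ by (A4). By Lemma \ref{l:springer}, after replacing $A''$ by some $A''_u$, the two Springer forms are isometric. Lemma \ref{l:match} gives $A\cong A''$.

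Thus $A'$ is an isotope $A^{(p)}$ of $A$. Replacing $p$ by $p^3/N(p)$ does not change its isomorphism class. This element is $1$ unless $p$ generates a separable cubic field. So we may assume that $A'=A_u$, for an element $u$ of norm $1$ in a separable cubic subfield $L$. If $q$ is isotropic, then $q$ and $uq$ both represent $1$, and Lemmas \ref{l:springer} and \ref{l:match} finish the proof. We assume that $q$ is anisotropic.

For $\lambda\in L^\times$ let $t_\lambda$ be the ternary form $x\mapsto\Tr_L(\lambda x^2)$. Its determinant is $\delta N_L(\lambda)$. We claim the following.
\begin{itemize}
\item[($*$)] There are non-zero values $\lambda$ of $q$ and $\lambda'$ of $uq$ such that $N_L(\lambda')$ is a square and $t_\lambda$, $t_{\lambda'}$ have a common non-degenerate binary subform.
\end{itemize}

Let $R\supset L$ be a reduced Albert algebra with Springer form $q$. Then $R$ and $R_u$ have the trace forms of $A$ and $A'$, so they are isomorphic. We obtain embeddings $i,i'\colon L\to R$ with Springer forms $q$ and $uq$. Write $L=k(\xi)$. Let $v_1$ be the component of $i'(\xi)$ in $i(L)^\perp$, and let $v_2$ be that of $i(\xi)$ in $i'(L)^\perp$.

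After composing $i'$ with a general element of $\Aut(R)(k)$, we have $\Delta(v_1)\ne0$ and $\Delta(v_2)\neq0$. Indeed, the $k$-points are dense and both conditions are open. They are non-empty because, over $\bar k$, one of the two elements can be made diagonal and the other a companion matrix in $M_3(\bar k)^+$, which gives $\Delta=N_L(\xi)^2$.

Now $H_{v_1}=H_{v_2}$ is the subalgebra generated by $i(L)$ and $i'(L)$. Let $\lambda$ and $\lambda'$ be the values of the two Springer forms at $v_1$ and $v_2$. Computing the trace form of this subalgebra in two ways, and cancelling that of $L$, gives
\[t_\lambda\otimes\pf{\Delta(v_1)}\cong t_{\lambda'}\otimes\pf{\Delta(v_2)}.\]
By determinants, $\Delta(v_1)$ and $\Delta(v_2)$ have the same square class $\varepsilon$. As $q$ is anisotropic, $E=k(\sqrt\varepsilon)$ is a quadratic field. The definition of $\Delta(v_2)$ shows that $N_L(\lambda')$ is a norm from $E$. If we multiply $\lambda$ and $\lambda'$ by norms from $EL$ to $L$, then this remains true, and they remain values of $q$ and $uq$ by Lemma \ref{l:Hv}.

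By Jacobson's theorem \cite{jac}, the displayed isometry shows that the hermitian forms $\Tr_{EL/E}(\lambda x\bar y)$ and $\Tr_{EL/E}(\lambda'x\bar y)$ on $EL$ are isometric. We thus have one hermitian space $U\cong E^3$ with two actions $j,j'$ of $L$ by self-adjoint operators.

There is $w\in U$ with $\dim_k(j(L)w\cap j'(L)w)\geq2$. This is clear if $j(L)=j'(L)$. Otherwise $j(L)+j'(L)$ has dimension $5$, and the determinant is a $k$-valued cubic form on it. Over $E$ this space becomes a $5$-dimensional subspace of $\End_E(U)$, and so contains a non-zero singular element. A cubic form with a non-trivial zero over a quadratic extension has one over the base field. Hence some $j(a)-j'(a')\neq0$ kills a vector $w\neq0$. Here $a\notin k$, as $j'(L)$ is a field. So $w$ and $j(a)w$ are independent vectors in the intersection.

The hermitian form restricts to $t_{\lambda b}$ on $j(L)w$ and to $t_{\lambda'b'}$ on $j'(L)w$, where $b$ and $b'$ are norms from $EL$. Replace $\lambda,\lambda'$ by $\lambda b,\lambda'b'$, and then multiply both by the new $N_L(\lambda')$. Now $N_L(\lambda')$ is a square and $t_\lambda,t_{\lambda'}$ have a common binary subform. If it is degenerate, then both forms are isotropic and we use a hyperbolic plane instead. This proves ($*$).

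We return to $A$. Choose $v\in V$ with $q(v)=\lambda$, and put $\eta=\Delta(v)$ and $s=N_L(\lambda)$. Since $4s=N(v)^2-\eta$, the scalar $s$ is a similarity factor of $\pf\eta$. By ($*$) and a comparison of determinants, $t_\lambda=\psi\perp\qf c$ and $t_{\lambda'}=\psi\perp\qf{cs}$ for some binary form $\psi$ and scalar $c$. Therefore
\begin{equation}\label{e:last}
t_\lambda\otimes\pf\eta\cong t_{\lambda'}\otimes\pf\eta.
\end{equation}
Also $s\lambda$ is a value of $q$ on $H_v\cap V$, and it has square norm. Lemma \ref{l:springer} gives $q\cong s\lambda q_0$ and $uq\cong\lambda'q_0$. As $s\lambda\lambda'$ has square norm, its square class contains an element $u'$ of norm $1$. Then $u'q\cong uq$, so $A_{u'}\cong A'$ by Lemma \ref{l:match}.

The subalgebra of $A_{u'}$ generated by $L$ and $v$ is an isotope of $H_v$, with Springer form $\qf{u'\lambda}\otimes\pf\eta\cong\qf{\lambda'}\otimes\pf\eta$. By \eqref{e:last} it has the same trace form as $H_v$, so it is isomorphic to $H_v$ by (A3). Lemma \ref{l:extend} now gives $A\cong A_{u'}\cong A'$.
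\end{proof}

\section{Two constructions of the overgroup \texorpdfstring{$E_8$}{E8}}\label{s:construction}

The first construction exchanges the long and the short $A_2$ of $F_4$. It depends on the choice of a $9$-subalgebra.

\begin{lem}\label{l:swap}
There is an involution $(A,H)\mapsto(A^*,H^*)$ on the isomorphism classes of Albert $k$-algebras with a $9$-subalgebra, compatible with field extensions, such that
\[\mb G(A)\cong\mb T(A^*)\qquad\text{and}\qquad f_5(A^*)=f_5(A).\]
If $H=H_3(K,\qf{1,-c,-d})$ for a quadratic \'etale algebra $K$, then $f_3(A^*)=n_K\otimes\pf{c,d}$.
\end{lem}

\begin{proof}
The pairs $(A,H)$ are classified by $H^1(k,\mb M)$, where $\mb M=\mb Y_0\tilde{\mb Y}_0.2<\mb X_0$ is the stabilizer of a split $9$-subalgebra. Here $\mb Y_0$ is the long $A_2$, $\tilde{\mb Y}_0$ is the short one, and $\mb M^\circ\cong(\mathrm{SL}_3\times\mathrm{SL}_3)/\mu_3$.

By \cite[Proposition 4.3(iv)]{CST} and its proof, the connected centralizer of $\mb Y_0$ in $\mb G_0$ is $\bar A_2G_2$, where $\bar A_2$ is generated by long root subgroups and $G_2$ is the first factor of a maximal $G_2F_4$. Moreover $\tilde{\mb Y}_0$ is diagonal, without twists, in the product of $\bar A_2$ and an $A_2$ subgroup of $G_2$. This $G_2$ is determined by $\mb Y_0$, so it is defined over $\mathbb F_3$ and normalized by $\mb M$. By Lemma \ref{l:twist} we may take it to be $\mb C_0$. Then $\mb M\le N_{\mb G_0}(\mb C_0)=\mb C_0\times\mb F_0$.

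The projection $\mb M\to\mb F_0$ is the identity on $\mb Y_0$ and maps $\tilde{\mb Y}_0$ isomorphically onto $\bar A_2$. The image of $\mb M^\circ$ is the subsystem subgroup $A_2\tilde A_2$ of $\mb F_0$, with long factor $\bar A_2$ and short factor $\mb Y_0$. This is again $(\mathrm{SL}_3\times\mathrm{SL}_3)/\mu_3$. The other component of $\mb M$ acts by outer automorphisms on $\mb Y_0$. So the projection is an isomorphism onto $A_2\tilde A_2.2<\mb F_0$. After identifying $\mb F_0$ with $\mb X_0$, it becomes an $\mathbb F_3$-automorphism $\theta$ of $\mb M$ that exchanges the two factors. We let $*$ be the map that $\theta$ induces on $H^1(k,\mb M)$.

An automorphism of $\mb M^\circ$ preserving each factor is inner on both or outer on both. Hence $\theta^2$ agrees on $\mb M^\circ$ with conjugation by an element of $\mb M(\bar{\mathbb F}_3)$. The centralizer of $\mb M^\circ$ in $\mb M(\bar{\mathbb F}_3)$ is trivial. So this element is unique, hence $\mathbb F_3$-rational, and it induces $\theta^2$ on all of $\mb M$. Therefore $*$ is an involution.

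Twisting the inclusion $\mb M\le\mb C_0\times\mb F_0$ gives $\mb G(A)\cong\mb T(O',A^*)$ for some $O'$, and $O'\cong\Oct(A^*)$ by \eqref{e:rost}.

To compute the Pfister forms we may pass to an extension of odd degree over which $H$ and $H^*$ are reduced. Then $H=H_3(K,\Gamma)\subset A=H_3(O,\Gamma)$, where, say, $n_K=\pf\alpha$, $n_O=\pf{\alpha,a,b}$ and $\Gamma=\qf{1,-c,-d}$. The long factor of the stabilizer of $H$ is $\Aut(O/K)$, the special unitary group of $\qf{1,-a,-b}$ over $K$. The short factor is the special unitary group of $\Gamma$. These groups determine $K$ and the forms $\pf{\alpha,a,b}$ and $\pf{\alpha,c,d}$ respectively. As $\theta$ exchanges them, the parameters of $(A^*,H^*)$ satisfy $K^*\cong K$ and
\[\pf{\alpha,a^*,b^*}\cong\pf{\alpha,c,d},\qquad\pf{\alpha,c^*,d^*}\cong\pf{\alpha,a,b}.\]
Thus $f_3(A^*)=\pf{\alpha,c,d}$ and $f_5(A^*)=\pf{\alpha,c,d,a,b}=f_5(A)$.
\end{proof}

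The octonion algebra of $A^*$ is in general not that of $A$. The second construction produces the right octonion algebra. The idea is to twist $\mb G(A)$ by a torsor that is trivial in $\mb G(A)$ but alters one of its subgroups of type $D_4$.

\begin{lem}\label{l:same}
For every Albert algebra $A$ there is an Albert algebra $J$ with $\Oct(J)\cong\Oct(A)$ and $\mb G(A)\cong\mb T(J)$.
\end{lem}

\begin{proof}
Let $\mb D_0\cong\mathrm{Spin}_8$ be generated by the long root subgroups of $\mb X_0$. By \cite[Proposition 3.1]{CST}, for each of its simple roots $\gamma$ we have $x_\gamma(t)=x_{\gamma_1}(\pm t)x_{\gamma_2}(\pm t)$, and likewise for $-\gamma$, with the roots $\gamma_i$ of $E_8$ as follows.
\begin{center}
\begin{tabular}{ccccc}
\hline
$\gamma$ & $1000$ & $0100$ & $0120$ & $0122$\\ \hline
$\gamma_1$ & $00010000$ & $00100000$ & $00001111$ & $12233210$\\
$\gamma_2$ & $00000100$ & $00000010$ & $10111000$ & $12232111$\\ \hline
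\end{tabular}
\end{center}
In each of the last two rows the first root has inner product $-1$ with the other three. All other pairs among these eight roots are orthogonal. So $\mb D_0$ is diagonal in a subsystem subgroup $D_4D_4$, and maps isomorphically to each factor. Its centre has order $4$ and is therefore the centre of $D_4D_4$. Hence $D_4D_4$ is the connected centralizer of $Z(\mb D_0)$, and it is normalized by $\mb D_0.3<\mb X_0$. As $\mb D_0.3$ has no subgroup of index $2$, it normalizes each factor.

Put $\mb G=\mb G(A)$ and $O=\Oct(A)$. Choose $L\subset H\subset A$, where $H$ is a $9$-subalgebra and $L$ is either $k^3$ or a cyclic cubic field. This is clear if $A$ is reduced, and is otherwise possible by (A1) and Lemma \ref{l:Hv}. The pair $(A,L)$ comes from a torsor under $\mb D_0.3$. Write $\mb D=\Aut(A/L)$. By twisting, we obtain commuting subsystem $k$-subgroups $\mb D_1,\mb D_2$ of $\mb G$ and $k$-isomorphisms $\phi_i\colon\mb D\to\mb D_i$ with $x=\phi_1(x)\phi_2(x)$ for all $x\in\mb D$.

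Let $\mb Y=\Aut(A/H)<\mb D$ and $\mb Y_i=\phi_i(\mb Y)$. A maximal $k$-torus $\mb S$ of $\mb D$ normalizing $\mb Y$ gives a maximal $k$-torus $\phi_1(\mb S)\phi_2(\mb S)$ of $\mb G$. The roots orthogonal to those of $\mb Y_1\mb Y_2$ define a further subsystem subgroup $\mb Y_3\mb Y_4$ of type $A_2A_2$, which centralizes $\mb Y$. By the proof of Lemma \ref{l:swap}, the connected centralizer of $\mb Y$ is $\bar A_2\mb C$ for a $k$-subgroup $\mb C$ of type $G_2$. Both groups have rank $4$, so exactly one of $\mb Y_3,\mb Y_4$ lies in $\mb C$, say $\mb Y_4$. It is defined over $k_s$ and Galois stable, and hence defined over $k$.

Put $\mb Z_i=Z(\mb Y_i)$. The centre of $\mb Y_1\mb Y_2\mb Y_3\mb Y_4$ is dual to the quotient of the $E_8$ lattice by the $4A_2$ lattice. This quotient is the tetracode, a subgroup of order $9$ in $\mathbb F_3^4$ whose non-zero words all have weight $3$. So the centre is the direct product of any two of the $\mb Z_i$. In particular $\mb Z_4\le\mb Z_1\times\mb Z_2$, and the projection $\mb Z_4\to\mb Z_2$ is an isomorphism. Since $\mb Z_1$ centralizes $\mb D_2$, the group scheme $\mb Z_4$ acts on $\mb D_2$ through this projection.

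Take $\nu$ as in Lemma \ref{l:reduce}, and transport it along $Z(\mb Y)\cong\mb Z_2\cong\mb Z_4$ to a class $\nu'\in H^1(k,\mb Z_4)$. Its image in $H^1(k,\mb C)$ becomes trivial over an extension of odd degree. Octonion algebras are classified by their norms, so this image is trivial by Springer's theorem. Thus ${}_{\nu'}\mb G\cong\mb G$.

On the other hand, ${}_{\nu'}\mb G$ contains the subsystem subgroup ${}_{\nu'}\mb D_2\cong\Aut({}_\nu A/L)$. By \eqref{e:model} this is isomorphic to $\Aut(A(O,L)/L)$, and so contains $\Aut(O)$. Over $k_s$ this inclusion is the usual $G_2<\mathrm{Spin}_8$. So $\mb G$ has a $k$-subgroup $\Aut(O)$ that is conjugate over $k_s$ to $\mb C_0$. Its centralizer has type $F_4$, is defined over $k_s$ and is Galois stable. It is therefore a $k$-subgroup $\Aut(J)$. Lemma \ref{l:twist} gives $\mb G\cong\mb T(O,J)$, and $\Oct(J)\cong O$ by \eqref{e:rost}.
\end{proof}

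\section{Existence and uniqueness}\label{s:proof}

We first determine how much of $J$ can be recovered from $\mb T(J)$.

\begin{lem}\label{l:f5}
The group $\mb T(J)$ is isotropic if and only if $f_5(J)$ is hyperbolic. In that case $\mb T(J)\cong\mb T(J_1)$ for some $J_1$ whose octonion algebra is split.
\end{lem}

\begin{proof}
Suppose that $f_5(J)$ is hyperbolic. By Lemma \ref{l:swap}, $\mb T(J)\cong\mb G(A)$ for an algebra $A$ with $f_5(A)$ hyperbolic. It is enough to find a $9$-subalgebra $H\subset A$ for which $f_3(A^*)$ is hyperbolic. We can then take $J_1=A^*$, and $\mb T(J_1)$ contains a split $G_2$.

If $A$ is reduced, then $A\cong H_3(O,\qf{1,-1,-1})$, and we take $H=H_3(K,\qf{1,-1,-1})$ for any quadratic \'etale $K\subset O$. Otherwise let $L\subset A$ be a cyclic cubic field. Over $L$ the form $\Tr_L\circ\, q$ becomes $n_O\otimes\qf{-c,-d,cd}$, a Pfister neighbour of $f_5(A)$. So it has an isotropic vector $v$, by Springer's theorem. Take $H=H_v$. Over $L$ this subalgebra is $H_3(K,\qf{1,-c',-d'})$ with $n_K\otimes\qf{-c',-d',c'd'}$ isotropic. By Lemma \ref{l:swap}, $f_3(A^*)$ is hyperbolic over $L$, and hence over $k$.

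Conversely, suppose that $\mb T(J)$ is isotropic. After an extension of odd degree we may assume that $J=H_3(O,\Gamma)$. Let $\Lambda$ be a complete discrete valuation ring with residue field $k$ and fraction field $F$ of characteristic $0$. Lift the parameters of $O$ and $\Gamma$ to units of $\Lambda$. This gives an Albert $\Lambda$-algebra $\hat J$ and a semisimple group scheme $\mb T(\hat J)$ with special fibre $\mb T(J)$. Its scheme of parabolic subgroups is smooth, so $\mb T(\hat J_F)$ is isotropic by Hensel's lemma. It also has trivial Rost invariant.

It follows that $\mb T(\hat J_F)$ is split. Indeed, its torsor reduces to the derived group of a maximal Levi subgroup of the split $E_8$. That group is a product of special linear groups and at most one split simply connected group of type $D_5$, $D_7$, $E_6$ or $E_7$, of Rost multiplier $1$. For these groups the Rost invariant has trivial kernel, by the Arason--Pfister theorem and \cite{gar}.

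Garibaldi and Semenov \cite{GS} prove that in characteristic $0$ the degree $5$ invariant of $\mb T(\hat J_F)$ is the class of $f_5(\hat J_F)$. The invariant vanishes for the split group. So $f_5(\hat J_F)$ is hyperbolic, and so is its residue form $f_5(J)$.
\end{proof}

\begin{lem}\label{l:recover}
If $\mb T(J)\cong\mb T(J')$, then $f_5(J)=f_5(J')$, and $J$ and $J'$ are $3$-equivalent. If in addition $\Oct(J)\cong\Oct(J')$, then $J\cong J'$.
\end{lem}

\begin{proof}
By Lemma \ref{l:f5}, the $5$-fold Pfister forms $f_5(J)$ and $f_5(J')$ become hyperbolic over the same field extensions. They are therefore isometric.

After an extension of degree dividing $4$, both octonion algebras are split. The two $\mb G_0$-torsors then come from $\mb F_0$. This group lies in the centralizer $\mb L$ of a split maximal torus of $\mb C_0$, which is a Levi subgroup of type $E_6$. The map from $H^1(-,\mb L)$ to $H^1(-,\mb G_0)$ is injective, by the conjugacy theorems for parabolic subgroups and their Levi subgroups \cite{BT}. So $J$ and $J'$ define the same torsor under $\mb L/Z(\mb L)$. This group is the quotient by $\mathbb G_m$ of the structure group of the split Albert algebra. By Hilbert's Theorem 90, they define the same torsor under the structure group itself, that is, they have become isotopic. Hence they are $3$-equivalent over $k$.

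The last assertion now follows from Proposition \ref{p:descent}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:dagger}]
By Lemmas \ref{l:same} and \ref{l:recover}, there is a unique Albert algebra $A^\dagger$ with
\[\Oct(A^\dagger)\cong\Oct(A)\qquad\text{and}\qquad\mb G(A)\cong\mb T(A^\dagger).\]
By uniqueness, $\dagger$ commutes with field extensions, and so it preserves $3$-equivalence. By \eqref{e:rost} we have $g_3(A^\dagger)=-g_3(A)$.

Choose a $9$-subalgebra of $A$. Since $\mb T(A^\dagger)\cong\mb T(A^*)$, Lemmas \ref{l:swap} and \ref{l:recover} show that $f_5(A^\dagger)=f_5(A)$ and that $A^\dagger$ is $3$-equivalent to $A^*$. Hence $A^{\dagger\dagger}$ is $3$-equivalent to $(A^*)^\dagger$, which in turn is $3$-equivalent to $A^{**}\cong A$. The algebras $A^{\dagger\dagger}$ and $A$ also have the same $f_3$ and $f_5$, so they are isomorphic by Proposition \ref{p:descent}. The assertion about the overgroup is Lemma \ref{l:twist}.
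\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{l:twist} and \eqref{e:rost}, condition (i) says that $\mb G\cong\mb G(A)$ for some $A$ with $\Oct(A)\cong O$. Condition (ii) says that $\mb G\cong\mb T(J)$ for some $J$ with $\Oct(J)\cong O$. These are equivalent, because $\mb G(A)\cong\mb T(A^\dagger)$ and $\mb T(J)\cong\mb G(J^\dagger)$.

Let $\Aut(A)$ and $\Aut(A')$ be two subgroups as in (i). Then $\mb T(A^\dagger)\cong\mb T(A'^\dagger)$, so $A^\dagger\cong A'^\dagger$ by Lemma \ref{l:recover}. Applying $\dagger$ gives $A\cong A'$, and the subgroups are conjugate under $\mb G(k)$ by Lemma \ref{l:twist}.

Finally, the two simple $\mb X_0$-summands of the adjoint module in \cite[Theorem 1.1]{CST} have different dimensions. They are therefore defined over $\mathbb F_3$, and twisting them gives the decomposition of $\Lie(\mb G)$.
\end{proof}

\section{Consequences}

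We begin with the Tits index of the overgroup.

\begin{prop}\label{p:index}
If $f_5(A)$ is anisotropic, then so is $\mb G(A)$. If $f_5(A)$ is hyperbolic, then $\mb G(A)$ is split when $A$ is reduced, and has $k$-rank $2$ with anisotropic kernel of type $E_6$ when $A$ is a division algebra.
\end{prop}

\begin{proof}
Apply Lemma \ref{l:f5} to $J=A^\dagger$. In the hyperbolic case $\mb G(A)\cong\mb T(J_1)$ with $\Oct(J_1)$ split, and $g_3(J_1)=-g_3(A)$. The centralizer of a split maximal torus of the $G_2$ factor has as its derived group the isometry group of the norm of $J_1$. This group of type $E_6$ is split if $J_1$ is reduced, and anisotropic if $J_1$ is a division algebra.
\end{proof}

Next we describe the other maximal subgroups of type $F_4$ in $\mb G(A)$ without reference to $G_2F_4$.

\begin{prop}\label{p:fibre}
If $\mb G(A')\cong\mb G(A)$, then $A'$ is $3$-equivalent to $A$ and $f_5(A')=f_5(A)$. The converse holds if $\mb G(A)$ is isotropic or has trivial Rost invariant.
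\end{prop}

\begin{proof}
The first statement follows from Lemma \ref{l:recover} and Proposition \ref{p:dagger}.

For the converse, suppose first that $\mb G(A)$ is isotropic, so that $f_5(A)=f_5(A')$ is hyperbolic. By Lemma \ref{l:f5}, $\mb G(A)\cong\mb T(J_1)$ and $\mb G(A')\cong\mb T(J_1')$, where $f_3$ and $f_5$ are hyperbolic for both $J_1$ and $J_1'$. These algebras are $3$-equivalent to $A^\dagger$ and $A'^\dagger$, and hence to each other. So $J_1\cong J_1'$ by Proposition \ref{p:descent}.

Now suppose that $r(\mb G(A))=0$, so that $A$ and $A'$ are reduced. Let $A(a_1,\dots,a_5)$ be the reduced algebra with $f_3=\pf{a_1,a_2,a_3}$ and $f_5=\pf{a_1,\dots,a_5}$. By (A2), $\dagger$ fixes every reduced algebra. For $A=A(a_1,\dots,a_5)$, Lemma \ref{l:swap} with $n_K=\pf{a_1}$ gives $A^*=A(a_1,a_4,a_5,a_2,a_3)$. Hence
\[\mb G(A)\cong\mb T(A^*)\cong\mb G(A^*).\]
So $\mb G(A(a_1,\dots,a_5))$ is unchanged by the permutation $(2\,4)(3\,5)$ of the parameters. It is also unchanged by $S_3\times S_2$, and therefore by all of $S_5$. Moreover, it depends on $a_4$ and $a_5$ only through $\pf{a_4,a_5}$. By the chain equivalence theorem of Elman and Lam \cite{EL}, any two presentations of a Pfister form are joined by steps that alter two slots and preserve the $2$-fold Pfister form on those slots. Hence $\mb G(A)$ depends only on $f_5(A)$.
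\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:list}]
The first assertions are contained in Propositions \ref{p:index} and \ref{p:fibre}. Suppose that $r(\mb G)=0$. Any two reduced Albert algebras are $3$-equivalent. So, by Proposition \ref{p:fibre}, the subgroups that occur are the groups $\Aut(A')$ with $A'$ reduced and $f_5(A')=f_5(A)$. There is such an algebra with $\Oct(A')\cong O$ exactly when $f_5(A)\cong n_O\otimes\pf{c,d}$ for some $c$ and $d$, that is, when $n_O$ divides $f_5(A)$. Each such $O$ gives one class, by Theorem \ref{thm:main}. For the split group take $A$ to be split; then every $n_O$ divides $f_5(A)$.
\end{proof}

\begin{rem}
The split group has one class over finite, local and global fields, since all their octonion algebras in characteristic $3$ are split. It has exactly two classes over $\mathbb F_3((s))((t))$. If $O$ is the octonion division algebra over that field and $J$ is split, then $\mb T(O,J)$ has no absolutely maximal subgroup of type $F_4$, by \eqref{e:rost}.

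Over $k=\bar{\mathbb F}_3((t_1))\cdots((t_5))$, the octonion division algebras correspond to the $3$-dimensional subspaces of $k^\times/k^{\times2}\cong\mathbb F_2^5$. So the anisotropic group $\mb G(A(t_1,\dots,t_5))$ has exactly $155$ classes, and the split group has $156$.
\end{rem}

\begin{rem}
We do not know whether the converse in Proposition \ref{p:fibre} holds when $\mb G(A)$ is anisotropic and has non-zero Rost invariant. Theorem \ref{thm:main} still classifies the subgroups in that case, with the octonion algebras that occur given by its condition (ii).
\end{rem}

\end{document}
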